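# Asymptotic power of mixedness tests for high-dimensional quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of the hypothesis that a $d$-dimensional quantum state equals a given state, based on $n$ copies, against all states at trace-norm distance at least $\varepsilon$. For the maximally mixed null, the likelihood ratio at the least favorable alternative is asymptotically an explicit function of one linear statistic of the observed Young diagram. This gives the minimax power envelope and the exact error exponent in the moderate deviation range. The number of copies needed for total error $\delta$ is asymptotic to $2\sqrt2\,\Phi^{-1}(1-\delta/2)\,d/\varepsilon^2$ whenever $d\to\infty$, $\delta$ is bounded away from one and $\log(1/\delta)=o(d^2)$. We also show that any given state can be certified with $O\big((d\sqrt{\log(1/\delta)}+\log(1/\delta))/\varepsilon^2\big)$ copies. This bound is optimal in the worst case, simultaneously in $d$, $\varepsilon$ and $\delta$.

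## 1. Introduction

Deciding whether a source produces a prescribed quantum state is a basic problem of quantum statistics, known as state certification. The case of the maximally mixed state $I/d$, called mixedness testing, is the quantum counterpart of testing sphericity. Following Childs, Harrow and Wocjan (2007), O'Donnell and Wright (2015) showed that mixedness testing with constant error probability takes $\Theta(d/\varepsilon^2)$ copies. Bădescu, O'Donnell and Wright (2019) extended the upper bound to every null state. Recent work treats instance-dependent rates [O'Donnell and Wadhwa (2025)], limited entanglement [Wadhwa and Chen (2026)] and asymptotic efficiency in quantum statistical models [Karmakar, Lahiry and Yamagata (2026)].

Two questions remain. The first is the price of a small error probability $\delta$. The best general upper bound we know of comes from repeating a constant-error test, and is $O(d\log(1/\delta)/\varepsilon^2)$. The second is the exact constant, that is, the best attainable power. For classical distributions, the first question was answered by Diakonikolas et al. (2018), and sharp constants for uniformity testing were found by Gupta and Price (2022). We answer the first question for state certification and the second for mixedness testing.

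A test is any two-outcome measurement on $\rho^{\otimes n}$. Let $r(n,\varepsilon;\sigma)$ be the infimum, over tests, of the type I error at $\rho=\sigma$ plus the largest type II error over $\|\rho-\sigma\|_1\ge\varepsilon$. Let $N(\varepsilon,\delta;\sigma)$ be the least $n$ with $r\le\delta$. Throughout, $d\ge2$ and $0<\varepsilon\le1/2$. We prove that, for all $\delta\le1/3$ and with absolute constants,

$$
\max_\sigma N(\varepsilon,\delta;\sigma)\asymp N(\varepsilon,\delta;I/d)\asymp\frac{d\sqrt{\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2}.\tag{1.1}
$$

Further, if $d\to\infty$, $\delta$ is bounded away from one and $\log(1/\delta)=o(d^2)$, then

$$
N(\varepsilon,\delta;I/d)=(1+o(1))\,2\sqrt2\,\Phi^{-1}(1-\delta/2)\,\frac d{\varepsilon^2},\tag{1.2}
$$

where $\Phi$ is the standard normal distribution function. Here $\varepsilon$ may be fixed or may tend to zero at any rate.

Our question about power is a quantum analogue of the one studied for Gaussian sphericity tests by Onatski, Moreira and Hallin (2013). They pass to the maximal invariant and write its likelihood ratio as a spherical integral. For a rank-one alternative, this becomes a single contour integral of the exponential of a linear spectral statistic. The asymptotic log-normality of the likelihood ratio then yields the power envelope.

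Like them, we obtain the power envelope from the likelihood ratio of the maximal invariant. In our problem the maximal invariant is a Young diagram, and the least favorable perturbation has essentially full rank. We reveal the copies one at a time: the null law of each new box is a contour integral of the exponential of a linear statistic of the diagram. We need accuracy on events of exponentially small probability. We therefore use entropy estimates.

Several ingredients have precedents.

- The contour formula is a form of the Perelomov–Popov measure and of Kerov's (1993) transition measure; see Bufetov and Gorin (2015).
- Fulman (2006) studied sums of contents by martingale methods, and Méliot (2010) proved central limit theorems for Schur–Weyl measures.
- Our clipped statistic is modeled on the Huber statistic of Gupta and Price (2022), and our use of majorization on Diakonikolas et al. (2018).
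- The hard alternative and the second moment bound follow Paninski (2008) and O'Donnell and Wright (2015).
- The reduction of certification to mixedness testing adapts Goldreich (2016). Spectra are flattened in a related way by Anshu and Jain (2022).

Section 2 gives the likelihood ratio and the contour integral. Section 3 derives a Gaussian approximation for the test statistic. Section 4 applies it to the likelihood ratio, and Section 5 to the power of tests. Section 6 concludes. Most proofs are in the Appendix.

## 2. Likelihood ratios and a contour integral

Let $\rho$ have spectrum $\alpha$. Put $X=d\rho-I$ and

$$
x_i=d\alpha_i-1,\qquad v=v(\alpha)=\frac1d\sum_ix_i^2,\qquad \xi=\xi(\alpha)=\max_i|x_i|.
$$

By Schur–Weyl duality, $(\mathbb C^d)^{\otimes t}$ splits into isotypic subspaces labeled by Young diagrams with $t$ boxes and at most $d$ rows. The labels $\lambda^t$ of the first $t$ copies, $t\le n$, can be measured jointly. They form a path $\varnothing=\lambda^0\subset\dots\subset\lambda^n$ with law $P_\alpha(\text{path})=s_{\lambda^n}(\alpha)$, where $s_\lambda$ is the Schur polynomial. The subscript $0$ refers to the uniform spectrum.

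We use the following known results.

**(F1)** $P_\alpha$ is the law of the successive shapes obtained by RSK row insertion of i.i.d. letters $w_1,\dots,w_n$ with law $\alpha$ [Fulton (1997)]. The sum of the first $k$ rows is the largest size of a union of $k$ weakly increasing subsequences [Greene (1974)].

**(F2)** The content $c(\square)$ of a box is its column index minus its row index. The content of box number $t+1$ is the outcome of measuring $\sum_{s\le t}(s,t+1)$, the sum of the operators that swap copies $s$ and $t+1$ [Okounkov and Vershik (1996)].

**(F3)** If $\alpha$ majorizes $\beta$, the final shapes under $P_\alpha$ and $P_\beta$ can be coupled so that the first always dominates the second [O'Donnell and Wright (2016)].

**(F4)** If $Z$ is $\ell$-Lipschitz on $U(d)$ in the Hilbert–Schmidt metric, then under Haar measure $\log Ee^{s(Z-EZ)}\le Cs^2\ell^2/d$ for all real $s$ [Meckes and Meckes (2013)].

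We write $\mathcal K(Q|P)$ for relative entropy. The *entropy inequality* is $E_QZ\le\mathcal K(Q|P)+\log E_Pe^Z$, with equality for $Q\propto e^ZP$. In particular, if $\log E_Pe^{s(Z-E_PZ)}\le s^2w^2$ for all $s$, then $|E_QZ-E_PZ|\le2w\sqrt{\mathcal K(Q|P)}$.

The likelihood ratio $dP_\alpha/dP_0$ is $L=L(\lambda^n)$, where $L(\lambda)=s_\lambda(d\alpha)/s_\lambda(1^d)$. For Haar distributed $U$, set $Y=UXU^*$ and $f(U)=\operatorname{tr}XY$. Let $\beta(U)$ be the spectrum of $(I+X)(I+Y)$, normalized to have sum one.

**Proposition 1.** (i) *For every test there is a function $\varphi(\lambda^n)\in[0,1]$ such that the rejection probability is $E_0\varphi$ at $I/d$, and $E_0[\varphi L]$ on average over the states $U\rho U^*$.*

(ii) *For every function $\varphi$ of $\lambda^n$,*

$$
E_0[L^2\varphi]=\int(1+f(U)/d)^n\,E_{\beta(U)}\varphi\;dU .
$$

(iii) $\log E_0L^2\le\min\{nv,\;Cn^2\xi^2v/d^2\}$.

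Given $\lambda=\lambda^t$, the next box lies in row $i$ with probability $p_\alpha(i)=s_{\lambda+e_i}(\alpha)/s_\lambda(\alpha)$. Its content $c$ is then $c_i=\lambda_i-i+1$. We write $p_\alpha(\phi)=\sum_ip_\alpha(i)\phi(c_i)$, suppressing $\lambda$, and

$$
u=c-\frac td,\qquad M_t=\sum_{\square\in\lambda^t}c(\square)-\frac{t(t-1)}{2d}.
$$

**Lemma 2.** *Let $F_\lambda(z)=\prod_{j=1}^d\big(1+\frac1{z-c_j}\big)$. For entire $\phi$ and a contour encircling $c_1,\dots,c_d$ counterclockwise,*

$$
p_0(\phi)=\frac1{2\pi i\,d}\oint\phi(z)F_\lambda(z)\,dz.\tag{2.1}
$$

*Equivalently, $F_\lambda(z)=1+d\,p_0\big((z-c)^{-1}\big)$. In particular,*

$$
p_0(u)=0,\qquad p_0(u^2)=t(1-d^{-2})+2M_t/d.\tag{2.2}
$$

*Proof.* Weyl's dimension formula gives $d\,p_0(i)=\prod_{j\ne i}\big(1+\frac1{c_i-c_j}\big)$. This is the residue of $F_\lambda$ at $c_i$, which proves (2.1). Expanding $F_\lambda$ at infinity gives

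$$
d\,p_0(c)=\sum_jc_j+\binom d2=t,\qquad d\,p_0(c^2)=\sum_jc_j^2+(d-1)\sum_jc_j+\binom d3 .
$$

The last expression vanishes for the empty diagram, and it increases by $2c+d$ when a box of content $c$ is added. Hence $p_0(c^2)=t+\frac2d\sum_\square c(\square)$, and (2.2) follows. ∎

The statistic $M_n$ is an affine function of the usual unbiased estimator of $\operatorname{tr}\rho^2$. To limit the influence of a few long rows, we clip the contents at a level $R\ge\max\{2d,2n/d\}$:

$$
S_t=\sum_{\square\in\lambda^t}\min\{c(\square),R\}-\frac{t(t-1)}{2d},\qquad V_t=t+\frac{2S_t}d .
$$

The increment $g=S_{t+1}-S_t=\min\{c,R\}-t/d$ satisfies $|g|\le R$. Moving a box to a higher row raises its content, so $S_n$ is nondecreasing in the dominance order.

**Lemma 3.** (i) $|p_\alpha(i)-p_0(i)|\le\xi\,p_0(i)$ *for all $i$.*

(ii) *The drift $\Delta_t=p_\alpha(u)$ satisfies $|\Delta_t|\le t\xi/d$ and, for $|\vartheta|\xi\le1$,*

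$$
\log E_\alpha e^{\vartheta(d\Delta_t-tv)}\le(1+\xi)\vartheta^2tv .
$$

(iii) *The function $\varrho=u^2-(c-R)_+^2$ satisfies $\varrho\ge g^2+R(c-R)_+$ and $p_0(\varrho)\le V_t$.*

Part (iii) bounds both the conditional variance and the clipping bias by an affine function of the clipped statistic itself. This allows the estimates below to close.

## 3. Gaussian approximation

We begin with a bound that holds for all $n$ and $d$. Here $Q$ is any law on paths, not necessarily Markov.

**Lemma 4.** *For $k,b\ge1$ there is $C=C(k,b)$ with the following property. If $\xi(\alpha)\le b$, $R\ge2d$ and $R\ge Cn/d$, then for all $Q$ and all $t\le n$,*

$$
\Big|E_QS_t-\frac{t(t-1)v}{2d}\Big|\le\frac Rk\,\mathcal K(Q|P_\alpha)+C\Big(\frac{n^2}R+\frac{n^3v}{Rd^2}\Big).
$$

For exact asymptotics, let $\tau=n\varepsilon^2/d$ and consider the regime

$$
d\to\infty,\qquad\liminf\tau>0,\qquad\tau/d\to0,\qquad R=d/\varepsilon^2=n/\tau.\tag{3.1}
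$$

In this regime $n/(Rd)\to0$, $\tau^2=o(\min\{n,d^2\})$ and $R/\sqrt n\to\infty$. A sequence of spectra is *admissible* if $\xi(\alpha)\le b$ and $v(\alpha)\le b\varepsilon^2$ for a fixed $b$. Given $Q$, we write $\langle\phi\rangle_\alpha=\sum_{t<n}E_Q\,p_\alpha(\phi)$.

**Lemma 5.** *Assume (3.1). Let $\alpha$ be admissible and $\mathcal K(Q|P_\alpha)=O(\tau^2)$. Then*

$$
\langle g\rangle_\alpha=\frac{n^2v}{2d}+o(n\tau),\qquad\sum_{t<n}E_Q\operatorname{Var}_{p_\alpha}(g)=\frac{n^2}2+o(n^2),\qquad\langle|g|^3\rangle_\alpha=o(n^2R).
$$

Thus the first two moments of the increments are stable under every change of measure that costs $O(\tau^2)$ in entropy. This determines the moment generating function.

**Proposition 6.** *Assume (3.1). For every fixed real $s$, uniformly over admissible $\alpha$,*

$$
\log E_\alpha e^{sS_n/R}=\tau^2\Big(\frac{s\,v(\alpha)}{2\varepsilon^2}+\frac{s^2}4+o(1)\Big).
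$$

## 4. Asymptotic behavior of the likelihood ratio

In this section we consider spectra with

$$
\xi(\alpha)=O(\varepsilon),\qquad v(\alpha)=(1+o(1))\varepsilon^2.\tag{4.1}
$$

The main example is the spectrum $\alpha^\circ$ in which $\lfloor d/2\rfloor$ of the $x_i$ equal $\varepsilon'$, as many equal $-\varepsilon'$, and any remaining one is zero. We take $\varepsilon'=\varepsilon d/(2\lfloor d/2\rfloor)\le3\varepsilon/2$, so that the distance from $I/d$ is exactly $\varepsilon$.

**Lemma 7.** *Under (3.1) and (4.1), $\log\int e^{nf(U)/d}\,dU\le(\frac12+o(1))\tau^2$. The same bound therefore holds for $\log E_0L^2$.*

**Theorem 8.** *Assume (3.1) and (4.1).*

(i) *If $\tau\to\tau_0<\infty$, then*

$$
E_0\big(L-e^{S_n/R-\tau^2/4}\big)^2\to0 .
$$

*The statistic $\sqrt2S_n/n$ converges in law to $N(0,1)$ under $P_0$ and to $N(\tau_0/\sqrt2,1)$ under $P_\alpha$.*

(ii) *If $\tau\to\infty$, then $E_0\min\{1,L\}\ge\exp\{-(\frac1{16}+o(1))\tau^2\}$.*

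By (i) and Le Cam's first lemma, $P_\alpha$ and $P_0$ are mutually contiguous when $\tau$ is bounded. The limit experiment is a Gaussian shift of size $\tau_0/\sqrt2$. Part (ii) shows that the error of the best test is not exponentially smaller than the Gaussian prediction, as long as $\tau=o(d)$.

## 5. Asymptotic power analysis

By (F3), the power of a test that rejects for large $S_n$ is monotone under majorization. The next lemma therefore reduces arbitrary alternatives to spectra with bounded $\xi$. Put $h(\alpha)=d^{-1}\sum_i\min\{x_i^2,|x_i|\}$.

**Lemma 9.** (i) *If $d\ge30$ and $\|\rho-I/d\|_1\ge\varepsilon$, then $\alpha$ majorizes a spectrum $\beta$ with $v(\beta)=\varepsilon^2$ and $\xi(\beta)\le\sqrt5\,\varepsilon$.*

(ii) *For any $d$, if $h(\alpha)\ge h_0>0$, then $\alpha$ majorizes a spectrum $\beta$ with $v(\beta)=h_0/64$ and $\xi(\beta)\le1$.*

**Theorem 10.** *Assume (3.1), and consider testing $\rho=I/d$ against $\|\rho-I/d\|_1\ge\varepsilon$.*

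(i) *Let $\tau\to\tau_0<\infty$. Among tests of asymptotic level $a\in(0,1)$, the largest attainable limit of the minimal power is*

$$
1-\Phi\big(\Phi^{-1}(1-a)-\tau_0/\sqrt2\big).
$$

*It is attained by rejecting when $\sqrt2S_n/n>\Phi^{-1}(1-a)$. Moreover, $r(n,\varepsilon;I/d)\to2\Phi\big(-\tau_0/(2\sqrt2)\big)$.*

(ii) *Let $\tau\to\infty$. Then $\log r(n,\varepsilon;I/d)=-(\frac1{16}+o(1))\tau^2$.*

*In both cases the stated risk is attained by rejecting when $S_n>n\tau/4$. Consequently, (1.2) holds.*

We now turn to a general null state. The following reduction controls $h$, which is why Lemma 9(ii) is stated in terms of $h$.

**Lemma 11.** *For every state $\sigma$ on $\mathbb C^d$ there is a quantum channel $\Psi$ into a space of dimension $d'\in[2d,3d]$ such that $\Psi(\sigma)=I/d'$ and, for every $\rho$, the spectrum of $\Psi(\rho)$ satisfies*

$$
h\ge\|\rho-\sigma\|_1^2/36 .
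$$

**Theorem 12.** *There are absolute constants $c_0,C_0>0$ such that, for all $n$, $d$ and $\varepsilon$, with $m=\min\{n^2\varepsilon^4/d^2,\,n\varepsilon^2\}$,*

$$
\tfrac12e^{-C_0m}\le r(n,\varepsilon;I/d)\le\sup_\sigma r(n,\varepsilon;\sigma)\le2e^{-c_0m}.
$$

*Consequently, (1.1) holds.*

## 6. Conclusion

A single linear statistic of the Young diagram attains the minimax power envelope of mixedness testing, and its optimal error exponent for $n\varepsilon^2=o(d^2)$. After a channel is applied to each copy, a statistic of the same form certifies any state at the optimal worst-case rate in all three parameters.

Some questions remain. When $n\varepsilon^2$ is of order $d^2$ or larger, we determine the exponent only up to a constant factor. The exact constant is obtained only for the maximally mixed null. We also do not treat the comparison of two unknown states, or restrictions on the measurement.

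## Appendix

### A.1. Proof of Proposition 1

The operator $\Gamma_t=\int(I+Y)^{\otimes t}dU$ commutes with the unitary and symmetric groups. It therefore acts on the $\lambda$-isotypic subspace as a scalar, and comparing traces shows that this scalar is $L(\lambda)$. The null state is $d^{-n}I$ and the averaged alternative is $d^{-n}\Gamma_n$. For (i), let $\varphi(\lambda)$ be the normalized trace of the rejection operator on that subspace.

Schur's lemma gives $\int s_\lambda(AUAU^*)\,dU=s_\lambda(A)^2/s_\lambda(1^d)$. Taking $A=I+X$ gives

$$
L^2P_0(\text{path})=\int s_{\lambda^n}\big((I+X)(I+Y)/d\big)\,dU .
$$

The matrix inside has nonnegative spectrum and trace $1+f/d$. Homogeneity of $s_{\lambda^n}$ proves (ii).

Finally, $0\le1+f/d\le e^{f/d}$ and $f\le dv$. The function $f$ has mean zero and is $2\xi\sqrt{dv}$-Lipschitz. By (F4),

$$
\log\int e^{\theta f}dU\le C\theta^2\xi^2v.\tag{A.1}
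$$

Taking $\varphi=1$ in (ii) and $\theta=n/d$ proves (iii). ∎

### A.2. Proof of Lemma 3

(i) We have $(1-\xi)\Gamma_t\otimes I\le\Gamma_{t+1}\le(1+\xi)\Gamma_t\otimes I$. Restrict these inequalities to the joint eigenspace with labels $\lambda$ and $\lambda+e_i$, and use $p_\alpha(i)/p_0(i)=L(\lambda+e_i)/L(\lambda)$.

(ii) Write $s_\lambda=a_\ell/a_\delta$ as a ratio of alternants, with $\ell_i=\lambda_i+d-i$ and $\delta_i=d-i$. The operator $\mathcal D=\sum_i\alpha_i^2\partial_i$ satisfies $\mathcal Da_\ell=\sum_i\ell_ia_{\ell+e_i}$ and $\mathcal Da_\delta=(d-1)(\sum_i\alpha_i)a_\delta$. By Pieri's rule,

$$
\mathcal Ds_\lambda=\sum_ic_i\,s_{\lambda+e_i}.
$$

By (F1), given the path up to time $t$, the expected number of letters $i$ among $w_1,\dots,w_t$ is $\alpha_i\partial_is_\lambda/s_\lambda$. Hence

$$
d\Delta_t=E_\alpha\Big[\sum_{s\le t}x_{w_s}\Bigm|\lambda^0,\dots,\lambda^t\Big].
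$$

The variables $x_{w_s}$ are i.i.d. and bounded by $\xi$. They have mean $v$ and second moment at most $(1+\xi)v$. Conditional Jensen's inequality and $e^y\le1+y+y^2$ for $|y|\le1$ prove (ii).

(iii) We have $\varrho=g^2+2(R-t/d)(c-R)_+$ and $t/d\le R/2$, which gives the first claim.

Bumped letters increase strictly during row insertion. So a letter larger than $d-k$ creates a box in one of the first $k$ rows, and $\sum_{i\le k}p_0(i)\ge k/d$. [This observation appears in O'Donnell and Wright (2016).] Since the $c_i$ decrease,

$$
p_0\big((c-R)_+^2\big)\ge\frac1d\sum_i(c_i-R)_+^2\ge\frac2d\sum_{\square\in\lambda^t}(c(\square)-R)_+=\frac2d(M_t-S_t).
$$

Subtracting this from the second identity in (2.2) gives $p_0(\varrho)\le V_t$. ∎

### A.3. Proof of Lemma 4

Let $q_t$ be the conditional law under $Q$ of step $t+1$. By the chain rule,

$$
\mathcal K:=\mathcal K(Q|P_\alpha)=\sum_{t<n}E_Q\mathcal K(q_t|p_\alpha).
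$$

Lemma 3 gives $p_\alpha(g^2)\le(1+b)V_t$ and $|p_\alpha(g)-\Delta_t|=p_\alpha((c-R)_+)\le(1+b)V_t/R$.

For $\theta=\pm4k/R$ we have $|\theta g|\le4k$, so $\log p_\alpha(e^{\theta g})\le\theta p_\alpha(g)+C\theta^2p_\alpha(g^2)$. The entropy inequality yields

$$
|q_t(g)-\Delta_t|\le\frac R{4k}\mathcal K(q_t|p_\alpha)+\frac{CV_t}R .
$$

Next apply the entropy inequality with Lemma 3(ii) and $\vartheta=\pm4kn/(Rd)$. This is allowed when $Rd/n$ is large enough, and it gives

$$
\Big|E_Q\Delta_t-\frac{tv}d\Big|\le\frac{R\mathcal K}{4kn}+\frac{Cn^2v}{Rd^2}.
$$

Let $e=\max_{t\le n}|E_QS_t-t(t-1)v/(2d)|$. Then $E_QV_t\le n+n^2v/d^2+2e/d$. Summing the two bounds over time,

$$
e\le\frac{R\mathcal K}{2k}+C\Big(\frac{n^2}R+\frac{n^3v}{Rd^2}\Big)+\frac{Cn}{Rd}\,e .
$$

The last term is at most $e/2$ when $Rd/n$ is large enough. ∎

### A.4. Proof of Lemma 5

Put $\mathcal K=\mathcal K(Q|P_\alpha)$ and $\mathcal K_0=\mathcal K(Q|P_0)$. By the entropy inequality,

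$$
\mathcal K_0=\mathcal K+E_Q\log L\le2\mathcal K+\log E_0L^2 .
$$

Here $nv=o(d^2)$ and $n^2v/d^2=o(n)$. Proposition 1(iii) therefore gives

$$
\mathcal K_0=o(\min\{n,d^2\}).\tag{A.2}
$$

*Step 1: an upper bound on the variance.* Lemma 4 gives $E_QS_t=O(n\tau)$. By Lemma 3(iii),

$$
\langle\varrho\rangle_0\le\sum_{t<n}E_QV_t=n^2/2+o(n^2).\tag{A.3}
$$

*Step 2: a lower bound on the truncated variance.* Fix $A\ge1$. Put $y=A\sqrt n$, $z=t/d+iy$ and $\phi=u^2/(1+u^2/y^2)$. By Lemma 2,

$$
\Theta_t:=p_0(\phi)=y^2+\frac{y^3}d\operatorname{Im}F_{\lambda^t}(z),\qquad|F_{\lambda^t}(z)|\le1+\frac dy .
$$

We have $F_\lambda(z)=\exp\sum_j\ell(c_j)$, where $\ell(c)=\log(1+(z-c)^{-1})$ and $\int_{\mathbb R}|\ell''|\le C/y^2$.

Suppose that changing one letter turns $\lambda$ into $\lambda'$. By (F1), every partial sum of $\lambda-\lambda'$ has modulus at most one, and the total sum is zero. The points $c_j(s)=(1-s)c_j'+sc_j$ decrease in $j$ for each $s\in[0,1]$. Summation by parts gives

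$$
\Big|\sum_j\big(\ell(c_j)-\ell(c_j')\big)\Big|=\Big|\int_0^1\sum_j(\lambda_j-\lambda_j')\,\ell'(c_j(s))\,ds\Big|\le\int_{\mathbb R}|\ell''|\le\frac C{y^2}.
$$

So $\Theta_t$ changes by at most $C(1+y/d)$. The bounded differences inequality under $P_0$, the entropy inequality and (A.2) give, uniformly in $t<n$,

$$
|E_Q\Theta_t-E_0\Theta_t|\le C(1+y/d)\sqrt{n\mathcal K_0}=o(n).
$$

By (2.2), $E_0u^2=t(1-d^{-2})$. By (F2), $E_0u^4$ is the normalized trace of $\big(\sum_{s\le t}[(s,t+1)-1/d]\big)^4$. Terms in which some index $s$ occurs exactly once vanish, by taking the partial trace over copy $s$. At most $3t^2$ terms remain, each of modulus at most $16$. Since $\phi\ge u^2-u^4/y^2$, we conclude that

$$
\langle\phi\rangle_0\ge\big(\tfrac12-48A^{-2}-o(1)\big)n^2.\tag{A.4}
$$

*Step 3: the tails.* Eventually $R\ge4y$. Then $\phi\le\varrho$ everywhere, $\phi\le\varrho/4$ on $\{|u|>2y\}$, and $\varrho=g^2$ on $\{|u|\le2y\}$. By (A.3) and (A.4),

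$$
\langle\varrho\,1_{|u|>2y}\rangle_0\le(64A^{-2}+o(1))n^2,\qquad\langle g^21_{|u|\le2y}\rangle_0=\big(\tfrac12+O(A^{-2})+o(1)\big)n^2 .
$$

By Lemma 3(i), the first bound holds for $\langle\cdot\rangle_\alpha$ with an extra factor $1+b$. The second also holds for $\langle\cdot\rangle_\alpha$, because Pinsker's inequality gives

$$
4y^2\sum_{t<n}E_Q\|p_\alpha-p_0\|_1\le4y^2\big(\sqrt{2n\mathcal K}+\sqrt{2n\mathcal K_0}\big)=o(n^2).
$$

Now use $R(c-R)_+\le\varrho\,1_{|u|>2y}$ and $|g|^3\le2yg^2+R\varrho\,1_{|u|>2y}$, and let $A\to\infty$ after $d\to\infty$. We obtain

$$
\langle g^2\rangle_\alpha=\frac{n^2}2+o(n^2),\qquad\langle(c-R)_+\rangle_\alpha=o(n^2/R),\qquad\langle|g|^3\rangle_\alpha=o(n^2R).\tag{A.5}
$$

*Step 4: the drift.* Apply Lemma 3(ii) with $\pm\vartheta$, where $\vartheta=\sqrt{\tau/d}$. The entropy inequality gives

$$
E_Q\Big|\Delta_t-\frac{tv}d\Big|\le\frac1d\Big(\frac{\mathcal K+\log2}\vartheta+(1+b)\vartheta nv\Big)=o(\tau).
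$$

Since $p_\alpha(g)=\Delta_t-p_\alpha((c-R)_+)$ and $n^2/R=n\tau$, the claim on $\langle g\rangle_\alpha$ follows from (A.5).

Also, $|p_\alpha(g)|\le R$ implies $p_\alpha(g)^2\le2\Delta_t^2+2R\,p_\alpha((c-R)_+)$. Moreover,

$$
\sum_{t<n}E_Q\Delta_t^2\le\frac{bn}d\sum_{t<n}E_Q|\Delta_t|=O(n^2\tau/d)=o(n^2).
$$

Thus $\sum_tE_Q\,p_\alpha(g)^2=o(n^2)$, and the claim on the variances follows from (A.5). ∎

### A.5. Proof of Proposition 6

It suffices to treat an arbitrary admissible sequence. Put $\theta=s/R$ and $\kappa_t=\log p_\alpha(e^{\theta g})$. Since $|\theta g|\le|s|$, Taylor's formula gives

$$
\kappa_t=\theta p_\alpha(g)+\tfrac12\theta^2\operatorname{Var}_{p_\alpha}(g)+O\big(|\theta|^3p_\alpha(|g|^3)\big).
$$

By Lemma 5, every $Q$ with $\mathcal K:=\mathcal K(Q|P_\alpha)=O(\tau^2)$ satisfies

$$
\sum_{t<n}E_Q\kappa_t=\tau^2\Big(\frac{sv}{2\varepsilon^2}+\frac{s^2}4+o(1)\Big).\tag{A.6}
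$$

For the upper bound, take $Q\propto e^{\theta S_n}P_\alpha$, so that $\log E_\alpha e^{\theta S_n}=\theta E_QS_n-\mathcal K$. Jensen's inequality and Lemma 4, with $k=2|s|+1$, give

$$
\mathcal K\le\theta(E_QS_n-E_\alpha S_n)\le\mathcal K/2+O(\tau^2).
$$

So (A.6) applies. The entropy inequality at each step gives $\theta E_QS_n-\mathcal K\le\sum_tE_Q\kappa_t$.

For the lower bound, define $Q$ by $q_t=e^{\theta g-\kappa_t}p_\alpha$. Then

$$
\log E_\alpha e^{\theta S_n}\ge\theta E_QS_n-\mathcal K=\sum_tE_Q\kappa_t .
$$

The tilts are bounded, so $\mathcal K(q_t|p_\alpha)\le C\theta^2p_\alpha(g^2)\le CV_t/R^2$. By Lemma 4,

$$
\mathcal K\le\frac C{R^2}\Big(n^2+\frac nd\big(R\mathcal K+O(n\tau)\big)\Big)=O(\tau^2)+o(1)\,\mathcal K .
$$

Hence (A.6) applies again. ∎

### A.6. Proof of Lemma 7

Let $(T_a)$ be a Hilbert–Schmidt orthonormal basis of the skew-Hermitian matrices. For traceless $Y$ we have $\sum_a[T_a,[T_a,Y]]=-2dY$. So $f$ is an eigenfunction of the Laplacian on $U(d)$ with eigenvalue $-2d$, and $|\nabla f|^2=G:=\|[X,Y]\|_2^2$.

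Put $\psi(\theta)=\log\int e^{\theta f}dU$, and let $E^\theta$ denote expectation under Haar measure tilted by $e^{\theta f}$. Integration by parts gives

$$
\psi'(\theta)=\frac\theta{2d}E^\theta G,\qquad E^0G=2d\,E^0f^2=\frac{2d^3v^2}{d^2-1}.\tag{A.7}
$$

Since $G\le4\xi^2dv$, the tilted law has relative entropy $\theta\psi'-\psi\le2\theta^2\xi^2v$. The function $G$ is $C\xi^4\sqrt d$-Lipschitz. By (F4) and the entropy inequality, for $0\le\theta\le n/d$,

$$
|E^\theta G-E^0G|\le C\xi^4\cdot\theta\xi\sqrt v=O(\varepsilon^4\tau)=o(d\varepsilon^4).
$$

So $\psi'(\theta)=(1+o(1))\theta\varepsilon^4$ uniformly in this range. Integrating up to $n/d$ proves the first claim. The second follows from Proposition 1(ii). ∎

### A.7. Proof of Theorem 8

(i) Proposition 6 gives convergence of the moment generating functions of $S_n/R=\tau S_n/n$, and hence the two normal limits. With $\Lambda=e^{S_n/R-\tau^2/4}$, it also shows that $E_0[L\Lambda]=E_\alpha\Lambda$ and $E_0\Lambda^2$ both tend to $e^{\tau_0^2/2}$. By Lemma 7, $\limsup E_0L^2\le e^{\tau_0^2/2}$. Expanding the square gives $E_0(L-\Lambda)^2\to0$.

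(ii) Let $B=\{S_n\le R\tau^2/4\}$. By Proposition 6 and the Gärtner–Ellis theorem [Dembo and Zeitouni (1998)], $S_n/(R\tau^2)$ satisfies a large deviation principle under $P_\alpha$, with speed $\tau^2$ and rate function $y\mapsto(y-\frac12)^2$. Hence

$$
P_\alpha(B)\ge\exp\{-(\tfrac1{16}+o(1))\tau^2\}.\tag{A.8}
$$

We next bound $E_0[L^2\varphi]$ for $\varphi=e^{-3S_n/(2R)}$, using Proposition 1(ii). Set

$$
Z=2\operatorname{tr}XY+2\operatorname{tr}X^2Y+2\operatorname{tr}XY^2+\operatorname{tr}XYXY .
$$

Computing the trace of $(X+Y+XY)^2$ shows that

$$
v(\beta(U))=\frac{2v+Z/d-f^2/d^2}{(1+f/d)^2}.
$$

The first three terms of $Z$ have mean zero. Since $G=2\operatorname{tr}X^2Y^2-2\operatorname{tr}XYXY$, (A.7) shows that the last has mean $-dv^2/(d^2-1)$. Both $Z$ and $f$ are $O(\varepsilon^2\sqrt d)$-Lipschitz.

Fix a small $\eta>0$. By (F4), the set $\mathcal G=\{|Z|+|f|\le\eta d\varepsilon^2\}$ eventually has Haar measure at least $1-Ce^{-\eta^2d^2/C}$. On $\mathcal G$, the spectrum $\beta(U)$ is admissible and $v(\beta(U))=(2+O(\eta)+o(1))\varepsilon^2$. By Proposition 6 and Lemma 7, the contribution of $\mathcal G$ to $E_0[L^2\varphi]$ is at most

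$$
\exp\big\{\tau^2\big(\tfrac12-\tfrac32+\tfrac9{16}+O(\eta)+o(1)\big)\big\}.
$$

Off $\mathcal G$, (F3) gives $E_{\beta(U)}\varphi\le E_0\varphi=e^{O(\tau^2)}$. By Cauchy–Schwarz and (A.1), the contribution of the complement is at most $\exp\{-\eta^2d^2/C+O(\tau^2)\}$. This is negligible because $\tau=o(d)$.

Since $1_B\le e^{3\tau^2/8}\varphi$, letting $\eta\to0$ gives

$$
E_0[L^21_B]\le\exp\{-(\tfrac1{16}-o(1))\tau^2\}.\tag{A.9}
$$

Finally, $\min\{1,L\}\ge L/(1+L)$. By Cauchy–Schwarz, for any event $B$,

$$
E_0\min\{1,L\}\ge\frac{P_\alpha(B)^2}{P_\alpha(B)+E_0[L^21_B]}.\tag{A.10}
$$

The right side increases in $P_\alpha(B)$, so (A.8) and (A.9) prove (ii). ∎

### A.8. Proof of Lemma 9

Sort the $x_i$ in decreasing order and put $H(j)=d^{-1}\sum_{i\le j}x_i$. This function is concave, with $H(0)=H(d)=0$.

Two operations move a spectrum down in the majorization order. One is multiplying $x$ by a number in $[0,1]$, which we call shrinking. The other is averaging $x$ separately over its first $j$ and last $d-j$ entries. With $q=j/d$, averaging produces the levels $H(j)/q$ and $-H(j)/(1-q)$, so that $v=H(j)^2/(q(1-q))$.

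(i) The maximum of $H$ is at least $\varepsilon/2$. Let it be attained at $j^*$.

- If $j^*/d\in[\frac16,\frac56]$, average at $j=j^*$. This gives $v\ge\varepsilon^2$.
- If $j^*<d/6$, average at $j=\lceil d/6\rceil$. Then $q\le\frac15$, and concavity gives $H(j)\ge(1-q)\varepsilon/2$. So $v\ge\varepsilon^2(1-q)/(4q)\ge\varepsilon^2$.
- The case $j^*>5d/6$ is symmetric.

Now shrink until $v=\varepsilon^2$. Since $q\in[\frac16,\frac56]$, we have $\xi^2\le5v$.

(ii) Let $\mu=d^{-1}\sum_{x_i>1}x_i$. Since $x_i\ge-1$ and $\sum_ix_i=0$, we have $\mu<1$. It suffices to reach $v\ge h_0/64$ with $\xi\le1$, and then shrink.

Suppose that $\mu\le h_0/4$. Put $\mu'=d^{-1}\sum_i(x_i-1)_+\le\mu$ and $y_i=(\min\{x_i,1\}+\mu')/2$. The $y_i$ have sum zero, and both $y_i$ and $x_i-y_i$ are nondecreasing functions of $x_i$. So $x$ majorizes $y$. Further, $|y_i|\le1$ and

$$
\frac1d\sum_iy_i^2\ge\frac{h_0-\mu-\mu^2}4\ge\frac{h_0}8 .
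$$

Suppose instead that $\mu>h_0/4$. The number $j_1$ of indices with $x_i>1$ satisfies $1\le j_1<\min\{\mu d,d/2\}$. Average at $j=\max\{j_1,\lfloor\mu d/2\rfloor\}$. Then $\mu/4\le q\le\min\{\mu,\frac12\}$, and concavity gives $H(j)\ge\mu/2$. So the upper level is at least $\frac12$. Shrinking it to $\frac12$ gives $\xi=\frac12$ and $v\ge q/4\ge h_0/64$. ∎

### A.9. Proof of Theorem 10

Consider a test that rejects for large $S_n$. By (F3) and Lemma 9(i), its largest type II error is bounded by its largest type II error over spectra with $v=\varepsilon^2$ and $\xi\le\sqrt5\varepsilon$. These spectra satisfy (4.1).

In case (i), the normal limits in Theorem 8(i) give the stated power and risk of the two tests. In case (ii), note that $n\tau/4=R\tau^2/4$. Apply Markov's inequality and Proposition 6, with $s=\frac12$ under the null and $s=-\frac12$ under the alternative. Both errors are at most $\exp\{-(\frac1{16}-o(1))\tau^2\}$.

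For the converse, apply Proposition 1(i) to $\alpha^\circ$. Every test has level $E_0\varphi$ and minimal power at most $E_0[\varphi L]$. Hence

$$
r(n,\varepsilon;I/d)\ge E_0\min\{1,L\}.\tag{A.11}
$$

In case (i), Theorem 8(i) lets us replace $L$ by $e^{S_n/R-\tau^2/4}$, with an error $o(1)$ that is uniform in $\varphi$. The Neyman–Pearson lemma and the normal limits then give the envelope and the limiting risk. In case (ii), use Theorem 8(ii).

To obtain (1.2), pass to subsequences along which $\delta$ converges. Take $n$ to be $1\pm\eta$ times the claimed value, rounded to an integer. Apply (i) if the limit of $\delta$ is positive. If it is zero, apply (ii) and $\Phi^{-1}(1-\delta/2)\sim\sqrt{2\log(1/\delta)}$. Since $r$ is nonincreasing in $n$ and $\eta>0$ is arbitrary, (1.2) follows. ∎

### A.10. Proof of Lemma 11

Write $\sigma=\operatorname{diag}(\sigma_1\ge\dots\ge\sigma_d)$. Put $k_i=\max\{1,\lceil2d\sigma_i\rceil\}$ and $d'=\sum_ik_i\in[2d,3d]$. The state $\sigma'=\operatorname{diag}(k_i/d')$ satisfies $\sigma'\ge2\sigma/3$. Hence

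$$
\rho\mapsto\rho'=\rho/3+(\sigma'-\sigma/3)
$$

is a channel that sends $\sigma$ to $\sigma'$. Moreover, $\rho'\ge\sigma'/2$ and $\|\rho'-\sigma'\|_1=\|\rho-\sigma\|_1/3$.

Follow it by the channel with Kraus operators

$$
\sum_{i:\,k_i\ge l}k_i^{-1/2}\,|i,l\rangle\langle i|,\qquad l=1,\dots,k_1 .
$$

Its output space, spanned by the $|i,l\rangle$ with $l\le k_i$, has dimension $d'$. Call the composition $\Psi$. Then $\Psi(\rho)=\frac1{d'}\bigoplus_lW_l$, where $W_l$ is the leading principal block, on $\{i:k_i\ge l\}$, of

$$
W=\sigma'^{-1/2}\rho'\sigma'^{-1/2}\ge I/2 .
$$

In particular, $\Psi(\sigma)=I/d'$.

Let $W=TT^*$ be the Cholesky factorization, with $T$ lower triangular and $T_{ii}>0$. The leading blocks of $T$ satisfy $W_l=T_lT_l^*$. Put $D=\sigma'^{1/2}T$, so that $DD^*=\rho'$. Row $i$ of $T-I$ is contained in $T_l-I$ for exactly $k_i$ values of $l$. Therefore

$$
\|D-\sigma'^{1/2}\|_2^2=\frac1{d'}\sum_l\|T_l-I\|_2^2 .
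$$

Since $T_{ii}\ge1+\log T_{ii}$,

$$
\|T_l-I\|_2^2\le\operatorname{tr}(W_l-I)-\log\det W_l .
$$

The eigenvalues $1+x$ of the $W_l$ satisfy $x\ge-\frac12$, and there $x-\log(1+x)\le\min\{x^2,|x|\}$. So $\|D-\sigma'^{1/2}\|_2^2\le h$. Finally, by Cauchy–Schwarz,

$$
\|\rho'-\sigma'\|_1\le\|D-\sigma'^{1/2}\|_2\big(\|D\|_2+\|\sigma'^{1/2}\|_2\big)\le2\sqrt h .\qquad∎
$$

### A.11. Proof of Theorem 12

For the lower bound, use $\alpha^\circ$, which has $\xi\le3\varepsilon/2$ and $v\le3\varepsilon^2/2$. Proposition 1(iii) gives $E_0L^2\le e^{C_0m}$. Combine (A.11) with (A.10), taking $B$ to be the whole sample space. Neither inequality uses (3.1). We obtain $r\ge(1+e^{C_0m})^{-1}\ge\frac12e^{-C_0m}$.

For the upper bound we may assume $n\ge2$, since $r\le1$ and $m\le1/4$ when $n=1$. Apply $\Psi$ to each copy and measure the Young diagram in dimension $d'$. Put

$$
v_1=\frac{\varepsilon^2}{36\cdot64},\qquad R=A\max\Big\{\frac{d'}{v_1},\frac n{d'}\Big\},
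$$

where $A$ is a large absolute constant. Reject when $S_n>n(n-1)v_1/(4d')$.

By Lemma 11, Lemma 9(ii) and (F3), it suffices to bound the error probability $\pi$ in two cases: the uniform spectrum, and a spectrum with $v=v_1$ and $\xi\le1$. In either case, if $\pi>0$, let $Q$ be the law conditioned on an error. Its relative entropy is $\log(1/\pi)$, and $E_QS_n$ differs from $n(n-1)v/(2d')$ by at least $n^2v_1/(8d')$. Lemma 4, with $k=b=1$, gives

$$
\frac{n^2v_1}{8d'}\le R\log\frac1\pi+\frac{2C}A\cdot\frac{n^2v_1}{d'} .
$$

For $A$ large enough,

$$
\log\frac1\pi\ge\frac{n^2v_1}{16d'R}=\frac1{16A}\min\Big\{\frac{n^2v_1^2}{d'^2},\,nv_1\Big\}\ge c_0m .
$$

Adding the two errors proves the upper bound. Solving both bounds for $n$ gives (1.1). ∎
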